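\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\up}{{\uparrow}}
\newcommand{\last}{\mathrm{last}}

\title{Sharp escape rates for rotor walks in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Send $n$ particles, one after another, on rotor walks from the origin of $\Z^d$, with all rotors initially aligned. For $d\ge3$ we show that $\alpha_dn+O(n^{1/(d-1)})$ of them never return, where $\alpha_d$ is the escape probability of simple random walk. This answers a question of Florescu, Ganguly, Levine and Peres. For $d=2$ the number is asymptotic to $\pi n/(2\log n)$. For clockwise rotors we determine it up to a square root error; in particular, it is $\frac{\pi}{2}n/(\log n-\log\log n+2\gamma-1+\log2+o(1))$.
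\end{abstract}

\section{Introduction}

A \emph{rotor walk} moves through a graph in which each vertex sends its visitors to its neighbors in a fixed cyclic order \cite{PDDK}. Locally this imitates random walk very closely, but whether the walk comes back to its starting point depends on where each vertex begins its cycle. This paper concerns the simplest choice on $\Z^d$, in which every vertex begins with the same direction. Florescu, Ganguly, Levine and Peres \cite{FGLP} found the order of magnitude of the number of escapes to infinity for this choice. We find its asymptotics in every dimension.

We use the conventions of \cite{FGLP}. Let $d\ge2$ and let $o$ be the origin. A \emph{rotor mechanism} assigns to each site $x\in\Z^d$ a cyclic permutation $m(x)$ of $\{\pm e_1,\dots,\pm e_d\}$, which may vary with $x$. A \emph{rotor configuration} assigns to each site a direction $\rho(x)$. A particle at $x$ steps to $x+\rho(x)$, and then $\rho(x)$ is replaced by $m(x)(\rho(x))$. Such a walk either visits every site infinitely often or visits every site finitely often; in the second case it \emph{escapes}. Release $n$ particles from $o$ one at a time, never resetting the rotors, and run each until it returns to $o$ or escapes. The number that escape is denoted $I(\rho,n)$. The aligned configuration is $\up(x)\equiv e_d$.

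Let $\alpha_d$ be the probability that simple random walk in $\Z^d$ never returns to its starting point. Schramm showed that $\limsup I(\rho,n)/n\le\alpha_d$ for every $\rho$ (see \cite[Theorem 10]{HP}), while Angel and Holroyd \cite{AH} constructed configurations with no escapes at all. The main results of \cite{FGLP} are that $\liminf I(\up,n)/n>0$ for $d\ge3$, and that for $d=2$
\[
0<\liminf_{n\to\infty}\frac{I(\up,n)}{n/\log n}\le\limsup_{n\to\infty}\frac{I(\up,n)}{n/\log n}\le\frac\pi2 .
\]
That paper asks whether $\up$ attains Schramm's bound.

The bound has since been shown to be attained by other configurations. He \cite{He} obtained the limits $\alpha_d$ and $\pi/2$ for the configuration equal to $e_d$ on $\{x_d\ge0\}$ and to $-e_d$ on $\{x_d<0\}$, for a class of mechanisms that do not vary with $x$. Chan treated rotors sampled from the wired spanning forest \cite{Chan19}, and built an extremal configuration on any transient graph from its Green function \cite{Chan20}. These results do not cover $\up$. Our first theorem answers the question for every mechanism, with an error term of the best possible order among bounds uniform in the mechanism.

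\begin{theorem}\label{thm:high}
Let $d\ge3$. There are constants $C,c>0$ depending only on $d$ such that, for every rotor mechanism and every $n\ge1$,
\[
|I(\up,n)-\alpha_dn|\le Cn^{1/(d-1)} .
\]
For infinitely many $n$ there is a mechanism, depending on $n$, for which $I(\up,n)\ge\alpha_dn+cn^{1/(d-1)}$.
\end{theorem}

In the plane, the upper bound $\pi/2$ is attained for every mechanism. We can say much more about the \emph{clockwise} mechanism (North, East, South, West at every site), and hence about its mirror image. Let $\gamma$ be Euler's constant and put
\[
U(t)=\frac{2t}{\pi}\Big(\log\frac{4t}{\pi}+2\gamma-1\Big).
\]

\begin{theorem}\label{thm:plane}
For every rotor mechanism on $\Z^2$, as $n\to\infty$,
\[
I(\up,n)=\frac{\pi n/2}{\log n-\log\log n+O(1)} .
\]
For the clockwise mechanism, $I(\up,n)=t+O(\sqrt t\,)$, where $t$ solves $U(t)=n$. In particular,
\[
I(\up,n)=\frac{\pi n/2}{\log n-\log\log n+2\gamma-1+\log 2+o(1)} .
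\]
\end{theorem}

The leading terms in both theorems come from a criterion that asks very little of the initial rotors. A \emph{ray} of $\rho$ is an infinite sequence of distinct sites with $x_{i+1}=x_i+\rho(x_i)$. Let $\B_r=\{x\in\Z^d:|x|<r\}$, and let $K(\rho,r)$ be the largest number of pairwise disjoint rays starting in $\B_r$. A remark in \cite{FGLP} obtains a positive escape rate from order $r^{d-1}$ disjoint rays. In fact, any superlinear number forces the maximal rate.

\begin{theorem}\label{thm:rays}
Fix any mechanism and any configuration $\rho$ on $\Z^d$.
\begin{enumerate}
\item If $d\ge3$ and $K(\rho,r)>n\ge1$, then $|I(\rho,n)-\alpha_dn|\le Cr$, where $C$ depends only on $d$. In particular, $K(\rho,r)/r\to\infty$ implies $I(\rho,n)/n\to\alpha_d$.
\item If $d=2$ and $K(\rho,r)\log r/r\to\infty$, then $I(\rho,n)\sim\pi n/(2\log n)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:rays} is proved by adding Harnack's inequality to the odometer estimate of \cite{LP,FGLP}. The clockwise case of Theorem~\ref{thm:plane} needs a different method. We show that the net flow of the particles exactly minimizes a convex cost, and we estimate the minimum using a tiling of a square by squares.

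The link with square tilings is due to Dandekar and Dhar \cite{DD}. They used the correspondence of Brooks, Smith, Stone and Tutte \cite{BSST} between tilings and resistor networks to compute the limiting rotor pattern and the rescaled number of visits. As we understand it, their derivation starts from the patch structure seen in simulations. Our proof makes no assumption about the pattern.

Unless stated otherwise, the constants $C,c$ and those implied by $O(\cdot)$ depend only on $d$.

\section{An odometer estimate from one unvisited site}

Release $j$ particles from $o$ in turn and run each until it escapes, without stopping it at $o$. The \emph{odometer} $u_j(x)$ is the total number of exits from $x$. If one of the particles fails to escape, we set $u_j\equiv\infty$. Cutting the trajectories at their visits to $o$ recovers the experiment that defines $I$, so
\begin{equation}\label{invert}
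I(\rho,n)\ge j\quad\Longleftrightarrow\quad u_j(o)\le n .
\end{equation}
When $u_j$ is finite, let $\theta_j(x,y)$ be the number of steps from $x$ to $y$ minus the number from $y$ to $x$. Then $\sum_{y\sim x}\theta_j(x,y)=j1_{\{x=o\}}$.

Let $G_r(x,y)$ be the expected number of visits to $y$ by simple random walk started at $x$ and killed on leaving $\B_r$. Let $\partial\B_r$ be the outer vertex boundary of $\B_r$. We quote three facts, for $r\ge2$. First, by \cite[\S\S1.5--1.6]{Lawler},
\begin{equation}\label{green}
G_r(o,o)=\begin{cases}1/\alpha_d+O(r^{2-d}),&d\ge3,\\ \frac2\pi\log r+O(1),&d=2.\end{cases}
\end{equation}
Second, by \cite[Lemma 5.6]{LP} in the form given in \cite[Lemma 7]{FGLP},
\begin{equation}\label{gradient}
\sum_{y\in\B_r}\sum_{z\sim y}|G_r(x,y)-G_r(x,z)|\le Cr\qquad(x\in\B_r).
\end{equation}
Third, Harnack's inequality \cite[Theorem 1.7.2]{Lawler} says that if $H\ge0$ on $\B_r\cup\partial\B_r$ and $H$ is harmonic in $\B_r$, then $H(x)\le CH(y)$ for all $x,y\in\B_{r/2}$.

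\begin{lemma}\label{harnack}
Let $r\ge1$. If $u_j$ is finite and vanishes at some $z\in\B_r$, then
\[
u_j(o)=jG_{2r}(o,o)+O(r).
\]
\end{lemma}

\begin{proof}
The number of exits from $y$ in any one direction is within $1$ of $u_j(y)/2d$. So for neighbors $y,y'$,
\begin{equation}\label{ohm}
u_j(y)-u_j(y')=2d\,\theta_j(y,y')+O(1).
\end{equation}
Let $H\ge0$ be harmonic in $\B_{2r}$ and equal to $u_j$ on $\partial\B_{2r}$. Fix $x\in\B_{2r}$, multiply \eqref{ohm} by $G_{2r}(x,y)-G_{2r}(x,y')$, and sum over all edges. Summation by parts turns the left side into $2d\,(u_j(x)-H(x))$ and the first term on the right into $2d\,jG_{2r}(x,o)$. By \eqref{gradient},
\[
u_j(x)=jG_{2r}(x,o)+H(x)+O(r).
\]
Taking $x=z$ gives $H(z)=O(r)$, so $H(o)=O(r)$ by Harnack's inequality. Now take $x=o$.
\end{proof}

\begin{lemma}\label{untouched}
If $K(\rho,r)>j$, then $u_j$ is finite and vanishes somewhere in $\B_r$.
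\end{lemma}

\begin{proof}
Fix $j+1$ disjoint rays starting in $\B_r$. A particle that lands on a ray which no particle has touched before follows that ray forever. Hence each particle touches at most one new ray. While an untouched ray remains, the current particle must escape, since otherwise it would visit every site and so land on that ray. After $j$ particles some ray is still untouched, and $u_j$ vanishes at its first site.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Disjoint rays meet $\partial\B_r$ at distinct sites, so $K(\rho,r)\le Cr^{d-1}$ for $r\ge1$.

Let $d\ge3$ and $K(\rho,r)>n$. Then $nr^{2-d}=O(r)$, so the two lemmas and \eqref{green} give $u_j(o)=j/\alpha_d+O(r)$ for all $j\le n$. Take $j=I(\rho,n)$. By \eqref{invert} we have $u_j(o)\le n$, so $j\le\alpha_dn+Cr$. Moreover, either $j=n$, or $j+1\le n<u_{j+1}(o)$. In both cases $j\ge\alpha_dn-Cr$.

If $d=2$, the hypothesis provides radii $r_j=o(j\log j)$ with $K(\rho,r_j)>j$, and necessarily $r_j\ge cj$. The lemmas give $u_j(o)\sim\frac2\pi j\log j$, and the claim follows from \eqref{invert}.
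\end{proof}

\begin{remark}
For $d\ge3$ we get $I(\rho,n)=\alpha_dn+O_\rho(n^{1/(d-1)})$ whenever $K(\rho,r)$ has order $r^{d-1}$. This covers He's configuration, for every mechanism. It also covers every periodic configuration that has a ray: the ray stays within bounded distance of a line, so its translates by a sparse transversal lattice of periods are disjoint. If $\rho$ agrees with $\up$ on the span of $e_1,e_2,e_d$ and is arbitrary elsewhere, then $I(\rho,n)=\alpha_dn+O(\sqrt n)$.
\end{remark}

\section{Dimensions three and higher: Proof of Theorem~\ref{thm:high}}

Distinct vertical lines carry disjoint rays of $\up$, so $K(\up,r)\ge cr^{d-1}$. The first assertion is therefore Theorem~\ref{thm:rays} with $r=Cn^{1/(d-1)}$.

For the second, we design a mechanism around an integer-valued potential. For finitely supported $q:\Z^d\to\Z$, let
\[
J_j(q)=jq(o)-\tfrac12\sum_e(\nabla q(e))^2,
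\]
where $e$ runs over the edges $(x,x+e_i)$ and $\nabla q(e)=q(x+e_i)-q(x)$. Let $G$ be the Green function of $\Z^d$ and put $h=jG(o,\cdot)/2d$. Then $-\nabla h$ is a flow of strength $j$ out of $o$, with $\sum_e(\nabla h)^2=j^2/(2d\alpha_d)$, and
\[
J_j(q)=\sum_e\big(\nabla h\,\nabla q-\tfrac12(\nabla q)^2\big).
\]
Each term is at most $\frac12(\nabla h)^2$. Since $\nabla q$ is an integer, the term is at most $0$ when $|\nabla h|\le\frac12$. As $|\nabla h|=O(j|x|^{1-d})$ by \cite[\S1.5]{Lawler}, this is the case outside a cube of radius $Cj^{1/(d-1)}$. By Cauchy--Schwarz, the edges leaving the cube of radius $s$ contribute at least $cj^2s^{1-d}$ to $\sum_e(\nabla h)^2$. Summing over $s\ge Cj^{1/(d-1)}$ gives
\[
M_j:=\sup_qJ_j(q)\le\frac{j^2}{4d\alpha_d}-cj^{d/(d-1)} .
\]
The supremum is attained, because $2J_j$ is integer-valued. Passing to the positive part, we may choose a maximizer $q_j\ge0$. Since $M_0=0$ and $M_{j+1}\ge M_j+q_j(o)$, we have $\sum_{i<j}q_i(o)\le M_j$. Hence, with a smaller $c$,
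\begin{equation}\label{deficit}
2d\,q_j(o)\le j/\alpha_d-cj^{1/(d-1)}\qquad\text{for infinitely many }j.
\end{equation}

Fix such a $j$ and write $q=q_j$. For a finite set $A$ with $b(A)$ boundary edges, the inequalities $J_j(q\pm1_A)\le J_j(q)$ say that
\begin{equation}\label{cut}
\Big|j1_{\{o\in A\}}-\sum_{x\in A,\ y\notin A,\ y\sim x}(q(x)-q(y))\Big|\le\frac{b(A)}2 .
\end{equation}
We claim that there are $\eta_i(x)\in\{0,1\}$ such that
\[
\theta(x,x+e_i)=q(x)-q(x+e_i)+\eta_i(x)
\]
has net outflow $j$ at $o$ and $0$ elsewhere. We use the max-flow min-cut theorem in the following form. On a finite graph with a sink, prescribe integer net outflows at the other vertices and integer upper and lower bounds on each edge. An integer flow with these data exists if, for every set $A$ not containing the sink, the prescribed outflow of $A$ lies in the range that the bounds allow. Exactly half the boundary edges of $A$ leave it in a positive coordinate direction, so here the condition is \eqref{cut}. This solves the problem in every finite box with its exterior as sink, and compactness gives the claim.

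Let $S(x)$ consist of $e_d$, those $e_i$ with $i<d$ and $\eta_i(x)=1$, and also $-e_d$ if $\eta_d(x-e_d)=0$. Choose $m(x)$ so that, starting from $e_d$, the directions in $S(x)$ come first. Put $v(x)=2d\,q(x)+|S(x)|$. If each site $x$ makes its first $v(x)$ exits, the resulting net flow is exactly $\theta$, so each $x$ receives $v(x)-j1_{\{x=o\}}$ particles.

It follows that $u_j\le v$. Indeed, at the first step at which some site $x$ exceeded $v(x)$ exits, it would have been visited at most $v(x)$ times, counting releases. Thus $u_j(o)\le n:=\lfloor j/\alpha_d-cj^{1/(d-1)}\rfloor+2d$ by \eqref{deficit}. By \eqref{invert}, $I(\up,n)\ge j\ge\alpha_dn+c'n^{1/(d-1)}$ when $j$ is large. \qed

\section{Clockwise rotor walk as a minimum cost flow}

From now on $d=2$ and $\rho=\up$. Lemmas~\ref{harnack} and~\ref{untouched} with $r=j+1$ show that, for every mechanism,
\begin{equation}\label{rough}
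u_j(o)=\tfrac2\pi j\log j+O(j).
\end{equation}
In this section and the next the mechanism is clockwise. We begin by reducing to a finite box. The bound on heights below follows the argument of \cite[Lemma 2.2]{He}.

\begin{lemma}\label{box}
Every site visited by the first $j$ particles satisfies $|x_1|<j$ and $x_2>-j(j+1)$. Moreover $u_j(x)\le1$ if $x_2\ge j$.
\end{lemma}

\begin{proof}
We show by induction that the visited columns form an interval of at most $j$ integers, and that $u_j=1$ in these columns at all heights $x_2\ge j$. If particle $j+1$ enters a new column, it runs North forever. If it reaches height $j$ before doing so, it meets rotors pointing East, which carry it along that row to a new column. So it either stays below height $j$ in the old columns, or leaves along a new column from height at most $j$. This completes the induction.

Let $A(y)$ and $B(y)$ count the North and South exits from row $y$. The net upward flow $A(y)-B(y+1)$ is at most $j$, and it is at most $0$ when $y<0$. Also $B(y)\le A(y)$. This inequality is strict for a visited row, because its rightmost visited site has no East exit and so has exactly one exit. From $A(j)\le j$ we get $A(0)\le j(j+1)$. If row $-s$ is visited, where $s\ge0$, then $1\le A(-s)\le A(0)-s$.
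\end{proof}

Fix a large integer $n$, and set $L=(2n+1)^2$ and $D=[-L,L]^2\cap\Z^2$. By Lemma~\ref{box}, none of the first $2n$ particles comes back after leaving $D$. For $j\le2n$ we may therefore stop the particles on leaving $D$, which does not change $u_j$ on $D$ and makes $u_j=0$ off $D$. We keep only the edges with an endpoint in $D$. A \emph{flow of strength $j$} is a real antisymmetric function on these edges with net outflow $j$ at $o$ and $0$ at the other sites of $D$.

Let $F$ be the convex function that equals $t(t-1)/2$ at integers $t$ and is linear between consecutive integers. The \emph{cost} of a flow is
\[
E(\theta)=\sum_eF(\theta(e)),
\]
where in sums over $e$ each edge is oriented North or East. Write $E_j=E(\theta_j)$. Adding to $\theta_j$ one unit of flow from $x$ to a neighbor $y$ changes the cost by
\[
c_j(x,y)=\theta_j(x,y)+1_{\{y-x\in\{-e_1,-e_2\}\}} .
\]
For a directed path or cycle $P$, let $c_j(P)$ be the sum of $c_j$ along $P$. Let $\sigma(P)$ be the number of right turns minus the number of left turns.

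We use Hopf's theorem on turning tangents. A simple cycle has $\sigma=4$ if it is clockwise and $\sigma=-4$ if it is counterclockwise. For a simple path $P:[0,\ell]\to\R^2$ parametrized by length,
\begin{equation}\label{hopf}
-\tfrac\pi2\sigma(P)=W_0+W_1,
\end{equation}
where $W_0$ and $W_1$ are the total changes along $P$ of $\arg(P(t)-P(0))$ and of $\arg(P(\ell)-P(t))$. To see this, take a continuous branch of $\arg(P(t)-P(s))$ on the triangle $\{s\ge0,\ s+\frac12\le t\le\ell\}$ and compare its changes along the three sides. If an endpoint of $P$ lies outside $D$, then the corresponding $W_i$ is at most $\pi/2$ in absolute value. This is because $P$ lies in a half-plane whose boundary it meets perpendicularly at that endpoint.

\begin{lemma}\label{paths}
Let $j\le2n$. Every simple path $P$ from $x$ to $y$ satisfies
\begin{equation}\label{pathbound}
4c_j(P)\ge u_j(x)-u_j(y)+\sigma(P)-1 .
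\end{equation}
Every simple cycle $P$ satisfies $c_j(P)\ge0$, and $c_j(P)\ge1$ if $P$ is clockwise.
\end{lemma}

\begin{proof}
Give the directions North, East, South, West the labels $\nu=0,1,2,3$. If $N(x,s)$ is the number of exits from $x$ in direction $s$, put
\[
\tau(x,s)=4N(x,s)+\nu(s).
\]
This is the unique integer in $[u_j(x),u_j(x)+3]$ congruent to $\nu(s)$ modulo $4$. For each of the four directions $s$, the definitions give
\begin{equation}\label{local}
4c_j(x,x+s)=\tau(x,s)-\tau(x+s,-s)+2 .
\end{equation}
Suppose $P$ enters $z$ in direction $s$ and leaves in direction $s'$. Let $\sigma_z=1,0,-1$ according as it turns right, goes straight or turns left. The difference $\tau(z,s')-\tau(z,-s)$ lies in $[-3,3]$ and is congruent to $\sigma_z-2$ modulo $4$. So it equals $\sigma_z-2+4\varepsilon_z$ with $\varepsilon_z\in\{0,1\}$. Summing \eqref{local} along a path with first step $s_1$ and last step $s_\ell$ gives
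\[
4c_j(P)=\tau(x,s_1)-\tau(y,-s_\ell)+2+\sigma(P)+4\sum_z\varepsilon_z,
\]
which implies \eqref{pathbound}. For a cycle the sum is $4c_j(P)=\sigma(P)+4\sum_z\varepsilon_z$. It remains to rule out a counterclockwise cycle on which every $\varepsilon_z$ is $0$.

Let $\last(z)$ be the direction maximizing $\tau(z,\cdot)$. It is the direction of the last exit from $z$ if there was one, and West otherwise. As we turn clockwise from $-s$, the value of $\tau(z,\cdot)$ increases until we reach $\last(z)$. If $\varepsilon_z=0$ then $\tau(z,s')<\tau(z,-s)$, so we reach $\last(z)$ strictly before $s'$. Thus $\last(z)$ points backward along the cycle or to its left, which is the inside.

The map $z\mapsto z+\last(z)$ therefore preserves the set of sites on or inside the cycle. This is a finite subset of $D$, so it contains a periodic orbit. The orbit cannot contain a visited site, since last exit times would then increase strictly around it. It cannot consist of unvisited sites either, since all its steps would go West.
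\end{proof}

The condition $\varepsilon_z=0$ is the one defining live paths in \cite{AHtrees,BP}. The special behavior of planar cycles under rotor-routing is also central to \cite{CCG}. Here it yields an exact variational principle.

\begin{lemma}\label{optimal}
For $j\le2n$, the flow $\theta_j$ has the least cost among all flows of strength $j$. For $j<2n$, the difference $\theta_{j+1}-\theta_j$ is the unit flow along a simple path $P_j$ from $o$ to a site outside $D$.
\end{lemma}

\begin{proof}
A simple path $P$ with both endpoints outside $D$ has $|\sigma(P)|\le2$ by \eqref{hopf}. So $4c_j(P)\ge-3$ by \eqref{pathbound}, and $c_j(P)\ge0$ because it is an integer.

Let $\theta$ have strength $j$. Decompose $\theta-\theta_j$ as a positive combination $\sum a_PP$ of unit flows along simple cycles and along simple paths with both endpoints outside $D$, using each edge only in the direction in which $\theta-\theta_j$ is positive. Convexity of $F$ gives $E(\theta)-E_j\ge\sum a_Pc_j(P)\ge0$.

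The integer flow $\theta_{j+1}-\theta_j$ has strength $1$ and uses just one edge leaving $D$. The same decomposition writes it as one simple path plus simple cycles. On each edge $(x,y)$ of such a cycle $P$,
\[
c_j(x,y)+c_{j+1}(y,x)=\theta_j(x,y)-\theta_{j+1}(x,y)+1\le0 .
\]
So $c_j(P)+c_{j+1}(\overline P)\le0$, where $\overline P$ is the reversal of $P$. One of $P,\overline P$ is clockwise, which contradicts Lemma~\ref{paths}. Hence there are no cycles.
\end{proof}

The minimal cost determines the odometer at the origin, on average.

\begin{lemma}\label{sum}
For $j\le2n$ we have $\sum_{i=1}^ju_i(o)=4E_j+O(n\log n)$.
\end{lemma}

\begin{proof}
We have $E_{i+1}-E_i=c_i(P_i)=-c_{i+1}(\overline P_i)$. Applying \eqref{pathbound} to both paths gives
\[
u_i(o)-1\le4(E_{i+1}-E_i)-\sigma(P_i)\le u_{i+1}(o)+1 .
\]
Summing and using \eqref{rough},
\begin{equation}\label{withwinding}
4E_j=\sum_{i=1}^ju_i(o)+\sum_{i<j}\sigma(P_i)+O(n\log n).
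\end{equation}
Let $\omega(e)$ be the signed angle that the edge $e$ subtends at $o$, with $\omega(e)=0$ if $e$ contains $o$. Then $|\omega(e)|\le C/|e|$, where $|e|$ is the distance from $o$ to the midpoint of $e$. The unit flows along $P_0,\dots,P_{j-1}$ add up to $\theta_j$, so \eqref{hopf} gives
\[
-\frac\pi2\sum_{i<j}\sigma(P_i)=\sum_e\theta_j(e)\omega(e)+O(n).
\]
Every integer $t$ satisfies $|t|\le1+\sqrt{2F(t)}$. By Lemma~\ref{box}, $\theta_j$ is supported on the edges in $[-2n,2n]\times[-L-1,L+1]$. Over these edges $\sum|e|^{-1}=O(n\log n)$ and $\sum|e|^{-2}=O(\log n)$. By Cauchy--Schwarz,
\[
\sum_{i<j}\sigma(P_i)=O\big(n\log n+\sqrt{E_j\log n}\,\big).
\]
Together with \eqref{rough} and \eqref{withwinding}, this first shows that $E_j=O(n^2\log n)$, and then proves the lemma.
\end{proof}

\section{A square tiling and the minimal cost}

We estimate $E_j$ by convex duality. Define
\[
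\Gamma(t,g)=F(t)+F(-g)-tg=\tfrac12(t-g)(t-g-1)+\zeta(t)+\zeta(g),
\]
where $\zeta(t)=\frac12\{t\}(1-\{t\})$ and $\{t\}$ is the fractional part. The function $\Gamma$ is bilinear on each unit square and nonnegative on $\Z^2$, so $\Gamma\ge0$. It vanishes on the segments
\[
[k,k+1]\times\{k\}\quad\text{and}\quad\{k\}\times[k-1,k]\qquad(k\in\Z),
\]
which we call \emph{stairs}. It is bounded and Lipschitz on each strip $|t-g|\le C$.

Our aim is to find a flow and a potential whose values and differences lie close to the stairs on most edges. We first do this in the continuum, with a square tiling as in \cite{BSST,DD}.

Let $a$ be the potential kernel of $\Z^2$. It has the symmetries of the lattice, is harmonic off $o$, and satisfies $a(o)=0$, $a(e_1)=1$ and
\begin{equation}\label{kernel}
a(x)=\frac2\pi\log|x|+\kappa+O(|x|^{-2}),\qquad\kappa=\frac{2\gamma+\log8}{\pi};
\end{equation}
see \cite[Theorem 4.4.4]{LL}. Put
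\[
b=\frac a4,\qquad\iota(x)=\frac{x}{2\pi|x|^2},\qquad Q=[-\tfrac14,\tfrac14]^2,\qquad\Lambda=\big(\Z^2\cup(\Z+\tfrac12)^2\big)\setminus\{o\}.
\]

\begin{lemma}\label{tiling}
There are closed squares $T_p$, $p\in\Lambda$ (possibly single points), and Lipschitz functions $\Psi,V$ on $\R^2$, with the following properties.
\begin{enumerate}
\item $\sum_p1_{T_p}=1_Q$ almost everywhere, and every point of $T_p$ is within $O(|p|^{-2})$ of $\iota(p)$.
\item Let $g=\iota-\nabla\Psi$ and $\Theta=\iota+(\partial_2V,-\partial_1V)$. On each $T_p$, and also on $\R^2\setminus Q$, each of the pairs $(\Theta_1,g_1)$ and $(\Theta_2,g_2)$ lies almost everywhere in a single stair.
\item $\Psi(x)=\frac1{2\pi}\log|x|$ off $Q$, and $\Psi(o)=\frac\kappa4-\frac{1+\log2\pi}{2\pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The tiles.} Divide the plane into the cells $Q_p=p+Q$ with $p\in(\frac12\Z)^2$. Each corner of a cell is uniquely of the form $v+\frac14(\epsilon_1,\epsilon_2)$ with $v\in\Z^2$ and $\epsilon_i=\pm1$. Define $\Phi=(\Phi_1,\Phi_2)$ at this corner by
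\[
\Phi_i=\epsilon_i\big(b(v+\epsilon_ie_i)-b(v)\big),
\]
and extend $\Phi$ bilinearly to each cell. The result is continuous, and by \eqref{kernel}
\begin{equation}\label{phi}
\Phi(w)=\iota(w)+O(|w|^{-2})\qquad(|w|\to\infty).
\end{equation}
Reading off the corner values, we find three kinds of cells.
\begin{itemize}
\item If $p\in\Z^2$, then $\Phi$ is affine on $Q_p$ with diagonal derivative. For $p\ne o$ the trace is zero, since $b$ is harmonic at $p$. On $Q_o=Q$, the map $\Phi$ is the identity.
\item If $p\in(\Z+\frac12)^2$, then $\Phi$ is affine on $Q_p$, with $\partial_1\Phi_1=\partial_2\Phi_2=0$ and $\partial_2\Phi_1=\partial_1\Phi_2$.
\item If $p\in\Z^2+\frac12e_i$, then $\Phi_i$ is constant on $Q_p$.
\end{itemize}
For $p\in\Lambda$, the image $T_p=\Phi(Q_p)$ is thus a square, and $\Phi$ is constant or orientation-reversing on $Q_p$. Cells of the third kind have null images.

Let $S$ be a centered square made of cells. For almost every $x$, the winding number of $\Phi(\partial S)$ about $x$ equals
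\begin{equation}\label{degree}
1_Q(x)-\#\{p\in\Lambda:Q_p\subset S,\ x\in T_p\}.
\end{equation}
For fixed $x\ne o$ the winding number is $0$ once $S$ is large, by \eqref{phi}. This and \eqref{phi} prove property 1.

Almost every $x\in Q$ therefore has a unique preimage $w(x)$ in $\bigcup_{p\in\Lambda}Q_p$. We claim that
\begin{equation}\label{bounded}
w(x)=\iota(x)+O(1).
\end{equation}
Fix one large $S$. When $w(x)\notin S$, the claim follows from \eqref{phi}, since $\iota$ is an involution with $|\iota(x)-\iota(y)|=|x-y|/(2\pi|x||y|)$. Next, by \eqref{phi} the curve $\Phi(\partial S)$ has winding number $1$ about all points near $o$. So by \eqref{degree}, the nondegenerate tiles with $Q_p\subset S$ stay away from $o$. On these tiles both $w$ and $\iota$ are bounded, and \eqref{bounded} follows.

\emph{The fields.} Let $\lambda$ be the continuous function that equals $k$ on $[k-\frac14,k+\frac14]$ for each $k\in\Z$ and has slope $2$ in between. Let $\mu(t)=\lambda(t+\frac12)$. As $t$ ranges over an interval of length $\frac12$ centered at a point of $\frac12\Z$, the pair $(\mu(t),\lambda(t))$ traces one stair. On $Q$ define
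\[
g_i(x)=\lambda(w_i(x)),\qquad\Theta_i(x)=\mu(w_i(x)).
\]
Off $Q$ put $g=0$. Put $\Theta=e_1$ on the half-strip $(\frac14,\infty)\times[-\frac14,\frac14]$, put $\Theta=e_2$ on the half-strip $[-\frac14,\frac14]\times(\frac14,\infty)$, and put $\Theta=0$ elsewhere off $Q$. These fields have the stair property, and $g-\iota$ and $\Theta-\iota$ are bounded by \eqref{bounded}.

We show that $g$ is curl-free and $\Theta$ is divergence-free away from $o$. Consider the forms
\[
\beta_1=\lambda(w_1)\,d\Phi_1+\lambda(w_2)\,d\Phi_2,\qquad
\beta_2=\mu(w_1)\,d\Phi_2-\mu(w_2)\,d\Phi_1 .
\]
They are smooth on each cell, and their tangential parts agree along common sides. Checking the three kinds of cells gives
\begin{align*}
d\beta_1&=\big(\lambda'(w_1)\partial_2\Phi_1-\lambda'(w_2)\partial_1\Phi_2\big)\,dw_1\wedge dw_2=0,\\
d\beta_2&=\big(\mu'(w_1)\partial_2\Phi_2+\mu'(w_2)\partial_1\Phi_1\big)\,dw_1\wedge dw_2=4\cdot1_Q\,dw_1\wedge dw_2 .
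\end{align*}
Let $\varphi$ be smooth with compact support in $\R^2\setminus\{o\}$. Then $\varphi\circ\Phi$ has compact support, so Stokes' theorem gives $\int d(\varphi\circ\Phi)\wedge\beta_i=-\int(\varphi\circ\Phi)\,d\beta_i$. Change variables to $x=\Phi(w)$ on each cell. Since $\lambda(t)=0$ and $\mu(t)=2t+\frac12$ for $|t|\le\frac14$, we obtain
\begin{gather*}
\int_Q(g_2\,\partial_1\varphi-g_1\,\partial_2\varphi)=0,\\
\int_Q\Theta\cdot\nabla\varphi=\int_Q\Big(4\varphi+\sum_i(2x_i+\tfrac12)\partial_i\varphi\Big).
\end{gather*}
The last expression is the integral of $\varphi$ over the right and top sides of $Q$, and so equals $-\int_{\R^2\setminus Q}\Theta\cdot\nabla\varphi$.

Thus $g-\iota$ is curl-free and $\Theta-\iota$ is divergence-free off $o$, as distributions. Both fields are bounded, so the same holds on all of $\R^2$: cutting off a test function at distance $\delta$ from $o$ costs $O(\delta)$. This gives the Lipschitz functions $\Psi$ and $V$, and proves property 2.

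\emph{The constant.} Let $q=\Psi-\frac1{2\pi}\log|x|$, so that $\nabla q=-g$. Normalize $\Psi$ so that $q=0$ off $Q$. For $k\ge1$ put $\xi_k=b(ke_1)-b((k-1)e_1)$. The tile $T_{ke_1}$ is symmetric about the horizontal axis, and its vertical sides have abscissas $\xi_k$ and $\xi_{k+1}$. If it is nondegenerate, then $g=ke_1$ on it, and it avoids $o$ by \eqref{bounded}. Since $\xi_1=\frac14$, it follows that all $\xi_k$ are positive, that $q(\xi_1e_1)=0$, and that
\[
q(\xi_{k+1}e_1)-q(\xi_ke_1)=-k(\xi_{k+1}-\xi_k).
\]
By induction $q(\xi_ke_1)=b(ke_1)-k\xi_k$. By \eqref{kernel} we have $k\xi_k\to1/(2\pi)$, and so
\[
\Psi(o)=\lim_{k\to\infty}\Big(b(ke_1)-k\xi_k+\frac{\log\xi_k}{2\pi}\Big)=\frac\kappa4-\frac{1+\log2\pi}{2\pi}.\qedhere
\]
\end{proof}

We now dilate by $n$ and return to the lattice. The conclusion is that $U(n)$ is an approximate subgradient of $j\mapsto4E_j$ at $j=n$.

\begin{lemma}\label{subgradient}
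For all $j\le2n$ we have $4(E_j-E_n)\ge(j-n)U(n)-Cn\log n$.
\end{lemma}

\begin{proof}
Define $h=0$ off $D$, and
\begin{equation}\label{potential}
h(x)=n\Big(\Psi(x/n)-b(x)+\frac{\log n}{2\pi}+\frac\kappa4\Big)\qquad(x\in D).
\end{equation}
Property 3 of Lemma~\ref{tiling} gives
\[
4h(o)=n\Big(\frac2\pi\log n+2\kappa-\frac2\pi(1+\log2\pi)\Big)=U(n).
\]
Off $nQ$ the right side of \eqref{potential} is $O(n/|x|^2)$, so the formula also holds off $D$ up to this error.

For an edge $e=(x,x+e_i)$, let $y_+$ and $y_-$ be the centers of the faces on its left and right. Put $dh(e)=h(x)-h(x+e_i)$ and
\[
\vartheta(e)=n\big(b(x+e_i)-b(x)\big)+n\big(V(y_+/n)-V(y_-/n)\big).
\]
The terms involving $V$ cancel around each vertex, so $\vartheta$ is a flow of strength $n$. We claim that
\begin{equation}\label{gap}
\sum_e\Gamma(\vartheta(e),dh(e))=O(n\log n).
\end{equation}
Since $\Psi$ and $V$ are Lipschitz, $\vartheta(e)-dh(e)=O(1)$. Hence every term in \eqref{gap} is $O(1)$.

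Call $e$ \emph{bad} if $|e|\le\sqrt n$, or if its midpoint is within distance $1$ of the boundary of $nQ$ or of some $nT_p$. By property 1, only tiles with $|p|\le C\sqrt n$ matter when $|e|>\sqrt n$. So the number of bad edges is at most
\[
Cn+C\sum_{p\in\Lambda,\ |p|\le C\sqrt n}\big(1+n|p|^{-2}\big)=O(n\log n).
\]
If $e$ is not bad, the unit disc about its midpoint lies in a single $nT_p$ or outside $nQ$. Let $\bar g$ be the mean of $g_i(\cdot/n)$ along $e$, and let $\bar\Theta$ be the mean of $\Theta_i(\cdot/n)$ along $[y_-,y_+]$. (These means are defined through the increments of $\Psi$ and $V$, so they are limits of means along almost all parallel segments.) By property 2, $(\bar\Theta,\bar g)$ lies on a stair.

By \eqref{kernel}, the mean of $\iota_i(\cdot/n)=n\iota_i$ along either segment equals $n(b(x+e_i)-b(x))+O(n/|e|^2)$. Therefore
\[
(\vartheta(e),dh(e))=(\bar\Theta,\bar g)+O(n/|e|^2),
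\]
and $\Gamma(\vartheta(e),dh(e))=O(n/|e|^2)$. These terms sum to $O(n\log L)$, which proves \eqref{gap}.

Any flow $\theta$ of strength $j$ satisfies $\sum_e\theta(e)\,dh(e)=jh(o)$, and so
\[
E(\theta)=jh(o)-\sum_eF(-dh(e))+\sum_e\Gamma(\theta(e),dh(e)).
\]
Apply this to $\theta_j$ and to $\vartheta$, and subtract. Using $\Gamma\ge0$ and \eqref{gap}, we get $E_j-E(\vartheta)\ge(j-n)h(o)-Cn\log n$. Finally, $E_n\le E(\vartheta)$ by Lemma~\ref{optimal}.
\end{proof}

\section{Dimension two: Proof of Theorem~\ref{thm:plane}}

Consider first the clockwise mechanism, and let $k=\lceil\sqrt n\,\rceil$. Since $u_j(o)$ is nondecreasing in $j$, Lemmas~\ref{sum} and~\ref{subgradient} give
\begin{align*}
k\,u_{n+k}(o)&\ge4(E_{n+k}-E_n)-Cn\log n\ge k\,U(n)-C'n\log n,\\
k\,u_{n-k}(o)&\le4(E_n-E_{n-k})+Cn\log n\le k\,U(n)+C'n\log n .
\end{align*}
The outer terms do not involve the box $D$. Given a large $j$, use the first line with $n=j-\lceil3\sqrt j\,\rceil$ and the second with $n=j+\lceil3\sqrt j\,\rceil$. Since $U'(t)\sim\frac2\pi\log t$, we conclude that
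\begin{equation}\label{fine}
u_j(o)=U(j)+O(\sqrt j\log j).
\end{equation}

Now let $n$ be the number of particles in the theorem, and let $j=I(\up,n)$. By \eqref{invert}, $u_j(o)\le n<u_{j+1}(o)$. For an arbitrary mechanism, \eqref{rough} gives $n=\frac2\pi j(\log j+O(1))$. Taking logarithms,
\begin{equation}\label{logs}
\log j=\log n-\log\log n+\log\frac\pi2+o(1).
\end{equation}
Substituting this back proves the first assertion.

For the clockwise mechanism, \eqref{fine} gives $U(j)=n+O(\sqrt j\log j)$. Hence $j=t+O(\sqrt t\,)$, where $U(t)=n$. It also gives
\[
j=\frac{\pi n/2}{\log j+\log(4/\pi)+2\gamma-1+o(1)},
\]
and \eqref{logs} turns this into the last formula of the theorem. \qed

\section{Open questions}

Several problems remain.

\begin{itemize}
\item Let $d\ge3$ and use the same cyclic order at every site. Does the ratio $(I(\up,n)-\alpha_dn)/n^{1/(d-1)}$ converge? The proof of Lemma~\ref{optimal} relies on planarity.

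\item What is the true size of the error in \eqref{fine}? The first nine values of $u_j(o)$ are $1,2,4,5,6,7,12,13,14$, and each is within $2$ of $U(j)$.

\item We have not proved that the rescaled rotor configuration converges, as asked in \cite{FGLP} and described in \cite{DD}. The cost $E$ is not strictly convex. Can the strict inequality for clockwise cycles in Lemma~\ref{paths} be used to identify the limit?

\item In Theorem~\ref{thm:rays} with $d\ge3$, can the escape rate be smaller than $\alpha_d$ when $K(\rho,r)$ grows linearly in $r$?
\end{itemize}

\end{document}
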